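\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\So}{\mathrm{S}^{\bomega}}
\newcommand{\trans}{^\top}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The number of singular vector tuples\\ of an arbitrary tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

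\begin{abstract}
Friedland and Ottaviani found the number $c(\m)$ of singular vector tuples of a generic tensor of format $\m$. We extend their theorem to all tensors. For each complex tensor $\cT$ we give a formula for the number $c(\cT)$ of tuples with nonzero singular value in generic bases. In any bases these tuples form at most $c(\cT)$ irreducible components. We have $c(\cT)\le c(\m)$, with equality exactly for nondegenerate tensors. The real singular vector tuples of every real tensor form at most $c(\m)$ connected components. We obtain a closed formula for generic tensors of each rank, and find the least rank at which $c(\m)$ is reached. We also prove that a generic partially symmetric tensor has exactly $c(\m)$ tuples when the nonsymmetric ones are counted.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} 14C17, 14P25, 15A18, 15A69, 32S30.

\noindent{\bf Key words.} Singular vector tuples, degenerate tensors, Segre classes, real critical points, vanishing cycles, tensor rank, partially symmetric tensors.

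\section{Introduction}
We ask how many singular vector tuples a complex or real tensor has when it is not assumed to be generic. We begin with notation. Let $d\ge3$, $[d]:=\{1,\ldots,d\}$ and $\m=(m_1,\ldots,m_d)$, where each $m_i\ge2$. Put
\[
\C^\m:=\otimes_{i\in[d]}\C^{m_i},\qquad \Pi:=\P(\C^{m_1})\times\cdots\times\P(\C^{m_d}),\qquad n:=\dim\Pi .
\]
We view $\cT\in\C^\m$ as a multilinear form $\cT(\x)$ in $\x=(\x_1,\ldots,\x_d)$, and write $\partial_i\cT(\x)\in\C^{m_i}$ for its gradient in $\x_i$. Generic means outside a proper Zariski closed subset.

A point $[\x]\in\Pi$ is a \emph{singular vector tuple} of $\cT$ \cite{Lim} if
\begin{equation}\label{def}
\partial_i\cT(\x)=\lambda_i\x_i,\qquad i\in[d],
\end{equation}
for some scalars $\lambda_i$. Let $Z(\cT)$ be the set of these points. Let $Z^*(\cT)$ be the set of those with \emph{nonzero singular value}, meaning $\lambda_1\cdots\lambda_d\ne0$. Let $\Sigma(\cT)\subset\Pi$ be the scheme defined by $\partial_1\cT=\cdots=\partial_d\cT=0$. It is the singular scheme of the hypersurface $\cT=0$. The tensor is \emph{nondegenerate} if $\Sigma(\cT)=\emptyset$. In the formats which have a hyperdeterminant, this says that the hyperdeterminant of $\cT$ is not zero \cite{GKZ}. A tuple is \emph{nonisotropic} if $\x_i\trans\x_i\ne0$ for all $i$. Since \eqref{def} gives $\lambda_i\x_i\trans\x_i=\cT(\x)$, each nonisotropic singular vector tuple, and so each real one, lies in $Z^*(\cT)\cup\Sigma(\cT)$.

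Matrices suggest what to expect. A generic real $m_1\times m_2$ matrix has $\min(m_1,m_2)$ singular vector pairs. For an arbitrary real matrix of rank $r$, the real pairs with nonzero singular value form at most $r$ connected families. After a generic change of the two bases there are exactly $r$ such pairs. We shall find the invariant that takes the place of $r$ for tensors.

Let $t_i$ be the hyperplane class of the $i$-th factor of $\Pi$, and set
\begin{equation}\label{gamma}
h:=t_1+\cdots+t_d,\qquad \hat t_i:=h-t_i,\qquad
\gamma:=\prod_{i\in[d]}\frac{(1+\hat t_i)^{m_i}}{1+\hat t_i-t_i}.
\end{equation}
The symbol $\int$ denotes the coefficient of $\prod_i t_i^{m_i-1}$. Friedland and Ottaviani \cite[Theorem 1]{FO} proved that a generic tensor has exactly
\[
c(\m):=\int\gamma=\int\prod_{i\in[d]}\frac{\hat t_i^{m_i}-t_i^{m_i}}{\hat t_i-t_i}
\]
singular vector tuples, all simple and with nonzero singular value. Hence a generic real tensor has at most $c(\m)$ real ones. For any $\cT\ne0$ define
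\begin{equation}\label{cT}
c(\cT):=c(\m)-\int\gamma\cdot s(\Sigma(\cT),\Pi),
\end{equation}
where $s$ is the Segre class \cite[Chapter 4]{Ful}, pushed forward to $\Pi$. For $d=2$ this expression is the rank. If $A=(A_1,\ldots,A_d)\in\prod_i\mathrm{GL}(m_i,\C)$, let $\cT_A(\x):=\cT(A_1\x_1,\ldots,A_d\x_d)$. Clearly $c(\cT_A)=c(\cT)$. Our first theorem is:

\begin{theo}\label{complex}
Let $\cT\in\C^\m$ be any nonzero tensor.
\begin{enumerate}
\item For generic $A$, the tensor $\cT_A$ has exactly $c(\cT)$ singular vector tuples with nonzero singular value. They are simple and nonisotropic. The other singular vector tuples of $\cT_A$ are the points of $\Sigma(\cT_A)$.
\item $Z^*(\cT)$ has at most $c(\cT)$ irreducible components.
\item $\Sigma(\cT)$ has at most $c(\m)-c(\cT)$ irreducible components. In particular $c(\cT)\le c(\m)$, with equality if and only if $\cT$ is nondegenerate.
\end{enumerate}
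\end{theo}

By part 1, the bound of part 2 is attained in every orbit. Our second theorem removes genericity from the real bound.

\begin{theo}\label{real}
Let $\cT\in\R^\m$ be any nonzero tensor.
\begin{enumerate}
\item The real singular vector tuples of $\cT$ form at most $c(\m)$ connected components. In particular, if they are finite in number, there are at most $c(\m)$ of them.
\item Suppose that those with nonzero singular value form $a$ isolated points and $b$ further connected components. Then $a+2b\le c(\cT)$.
\end{enumerate}
\end{theo}

This does not follow from a count of complex components, since one such component can carry many real ones. Indeed, B\'ezout's bound fails for real solutions. For example (cf.\ \cite[Chapter 13]{Ful}), the system
\[
\prod_{j=1}^k(x-j)^2+\prod_{j=1}^k(y-j)^2=xz=yz=0
\]
has exactly $k^2$ real solutions, while the product of its degrees is $8k$. We show that nothing of this kind happens for the critical points of a function.

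Our third theorem evaluates \eqref{cT} in every rank.

\begin{theo}\label{rank}
A sum of $r\ge1$ generic rank one tensors in $\C^\m$ has exactly
\begin{equation}\label{cr}
c_r(\m):=\int\gamma\,(1-\sigma^r),\qquad
\sigma:=1-\frac{(1+h)^{d-1}}{\prod_{i\in[d]}(1+\hat t_i)},
\end{equation}
singular vector tuples with nonzero singular value, all of them simple. Moreover $c_r(\m)=c(\m)$ if and only if
\begin{equation}\label{threshold}
r>\min\Big(\frac n2,\ n-\max_{i\in[d]}(m_i-1)\Big),
\end{equation}
and in that case there are no other singular vector tuples.
\end{theo}

Thus in the format $m\times\cdots\times m$ the conclusion of the Friedland--Ottaviani theorem holds from rank $\lfloor d(m-1)/2\rfloor+1$ on, although the generic rank is at least $m^{d-1}/d$. It also holds for generic partially symmetric tensors, see Theorem \ref{sym}. This justifies an assumption made in \cite[\S4]{FO} in a discussion of symmetric $3\times3\times3$ tensors.

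We now compare with earlier work. Robeva and Seigal \cite{RS} described all singular vector tuples of orthogonally decomposable tensors, whose rank is at most $\min_i m_i$. Cartwright and Sturmfels \cite{CS} bounded the number of normalized eigenvalues of every symmetric tensor, and Kozhasov \cite{Ko} showed that the generic number of eigenvectors is attained by real ones. Further results on generic tensors are in \cite{Hu,MNS}. A correction by a Segre class occurs in the work of Aluffi and Harris \cite{AH}, where the variety is special and the data point is generic. For special data, Maxim, Rodriguez and Wang \cite{MRW} describe the limits of the critical points of a generic perturbation by characteristic cycles. Our Lemma \ref{persist} is a simple form of that principle.

The paper is arranged as follows. In \S2 we prove two lemmas on nonisolated critical points. Theorems \ref{complex}, \ref{real} and \ref{rank} are proved in \S3, \S4 and \S5. In \S6 we treat partially symmetric tensors and state two questions that we have not settled.

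\section{Perturbations of nonisolated critical points}
In this section $M\subset\C^k$ is a smooth irreducible locally closed variety of dimension $N$, and $f$ is a polynomial which is not constant on $M$. Let $K\subset M$ be the critical set of $f|_M$. For an irreducible component $W$ of an algebraic set, $W^\circ$ denotes the set of smooth points of $W$ that lie on no other component.

\subsection{The normal cone}
Let $\Gamma\subset T^*M\times\C$ be the closure of
\[
\{(x,\,df(x)/\varepsilon,\,\varepsilon):\ x\in M,\ \varepsilon\ne0\},
\]
and let $C_f\subset T^*M$ be its fiber over $\varepsilon=0$. This is the support of the normal cone to the scheme $df=0$ \cite[Remark 5.1.1]{Ful}. It is conic, has pure dimension $N$, and contains the zero covector at each point of $K$. We use two known facts, see \cite[Remark 2.1 and Theorem 2.3]{PP}.
\begin{itemize}
\item[(F1)] Each irreducible component of $C_f$ is the conormal variety of an irreducible subvariety of $K$.
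\item[(F2)] Near a point of $K$ where $f=0$, the set $C_f$ is the support of the characteristic cycle of the complex of vanishing cycles $\phi_f\C_M$.
\end{itemize}
For a polynomial $g$ put
\[
P_g:=\{p\in K:\ dg(p)\in C_f\}.
\]

\begin{lemma}\label{persist}
Let $\cG$ be a finite dimensional space of polynomials whose differentials span $T_x^*M$ at each $x\in M$. Assume that $f-g$ has at most $\nu$ critical points on $M$ for generic $g\in\cG$.
\begin{enumerate}
\item For generic $g\in\cG$ we have $|P_g|\le\nu$.
\item Let $W$ be an irreducible component of $K$. If the restriction to $W^\circ$ of some member of $\cG$ has a nondegenerate critical point, then $P_g\cap W^\circ\ne\emptyset$ for generic $g\in\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{1}. The pairs $((p,\xi),g)\in C_f\times\cG$ with $dg(p)=\xi$ form an affine bundle over $C_f$ of total dimension $\dim\cG$. So $P_g$ is finite for generic $g$. For generic $g$, also, $f-\varepsilon g$ has at most $\nu$ critical points for all small $\varepsilon\ne0$.

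Let $p\in P_g$. The $N$ equations $\xi=dg(x)$ cut the $(N+1)$-dimensional variety $\Gamma$ in a set of dimension at least one at $(p,dg(p),0)$. This point is isolated in the part of that set where $\varepsilon=0$. Hence the set contains a curve through the point on which $\varepsilon$ is not constant. So for every small $\varepsilon\neq0$ the function $f-\varepsilon g$ has a critical point close to $p$. Therefore $|P_g|\le\nu$.

\emph{2}. Since $C_f$ projects onto $K$, by (F1) it contains the conormal variety of $W$. Thus the critical points of $g|_{W^\circ}$ belong to $P_g$. The set of $g$ for which such a point exists is constructible. It contains a Euclidean open set, since nondegenerate critical points persist. So it contains a generic $g$.
\end{proof}

The hypothesis of part 2 holds trivially when $W$ is a point.

\subsection{Real critical points}
The next lemma is the key to Theorem \ref{real}. It rests on A'Campo's theorem \cite{AC}: at any critical point of a nonconstant holomorphic function on a manifold, isolated or not, the monodromy of the Milnor fiber has Lefschetz number zero. Massey \cite{Ma} related traces of the monodromy to the complex links of the critical set, and \eqref{link} below is a statement of that kind. We combine it with a parity argument that goes back to Sullivan \cite{Su}. For the standard properties of vanishing cycles see \cite[Chapters 4 and 5]{Di}.

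\begin{lemma}\label{min}
Assume that $M$ is stable under complex conjugation and that $f,g$ have real coefficients. If the restriction of $g$ to $K(\R)$ has a local minimum or maximum at $p$, then $p\in P_g$.
\end{lemma}
\begin{proof}
As $P_{-g}=P_g$, we may assume that $p$ is a local minimum. We may also assume $f(p)=g(p)=0$. We work in a neighborhood of $p$ in which $f$ vanishes on $K$. Suppose that $dg(p)\notin C_f$.

Let $\Phi=\phi_f\C_M$. It is supported on $K$, and its stalk cohomology at $x$ is the reduced cohomology of the Milnor fiber of $f$ at $x$. Write $\Phi=\bigoplus_\zeta\Phi_\zeta$ for the finite decomposition into generalized eigenspaces of the monodromy. By A'Campo's theorem the Lefschetz number on reduced cohomology is $-1$, that is,
\begin{equation}\label{trace}
\sum_\zeta\zeta\,\chi\big((\Phi_\zeta)_x\big)=-1\qquad\text{for all }x\in K.
\end{equation}

A shift of $\Phi$ is perverse, so the microsupport of $\Phi$ is the support of its characteristic cycle. By (F2) this is $C_f$. Hence $dg(p)$ lies outside the microsupport of each direct summand $\Phi_\zeta$. By \cite[Proposition 8.6.4]{KS}, the vanishing cycles of $\Phi_\zeta$ along $g$ then have zero stalk at $p$. In other words
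\begin{equation}\label{iso}
(\Phi_\zeta)_p\simeq R\Gamma(L_t,\Phi_\zeta),\qquad
L_t:=\{x\in K:\ \|x-p\|\le\rho,\ g(x)=t\},
\end{equation}
for $0<|t|\ll\rho\ll1$.

Triangulate the compact set $L_t$ so that the cohomology sheaves of all $\Phi_\zeta$ are constant on each open simplex $\Delta$, and choose $x_\Delta\in\Delta$. Then \eqref{iso} gives
\[
\chi\big((\Phi_\zeta)_p\big)=\sum_\Delta(-1)^{\dim\Delta}\chi\big((\Phi_\zeta)_{x_\Delta}\big).
\]
Multiply by $\zeta$, sum over $\zeta$, and use \eqref{trace} on both sides. We obtain
\begin{equation}\label{link}
\chi(L_t)=1 .
\end{equation}

Now take $t$ real and negative. Conjugation acts on the compact semialgebraic set $L_t$. It has no fixed point, because $g\ge0$ on $K(\R)$ near $p$. Therefore $\chi(L_t)$ is even, which contradicts \eqref{link}.
\end{proof}

\begin{rem}
The two lemmas imply that the real critical set of any real polynomial of degree $D\ge2$ in $N$ variables has at most $(D-1)^N$ connected components. Indeed, let $\cG$ consist of the polynomials of degree at most two. Choose a generic real $g\in\cG$ with positive definite quadratic part. It attains a minimum on each component.
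\end{rem}

\section{The number of singular vector tuples of a complex tensor}
It is convenient to keep $\cT$ fixed and to vary the bilinear forms. Let $\cB$ be the space of tuples $B=(B_1,\ldots,B_d)$ of complex symmetric matrices of orders $m_1,\ldots,m_d$. Put $q_i:=\x_i\trans B_i\x_i$. When all $B_i$ are invertible, define $Z(\cT,B)$ and $Z^*(\cT,B)$ by the equations
\begin{equation}\label{defB}
\partial_i\cT(\x)=\lambda_iB_i\x_i,\qquad i\in[d].
\end{equation}
If $B_i=(A_iA_i\trans)^{-1}$, then $A$ transforms the system \eqref{def} for $\cT_A$ into \eqref{defB}. Every invertible $B$ has this form. So a statement about generic $A$ is a statement about generic $B$.

Following \cite{FO}, let $R_B$ be the vector bundle of rank $n$ on $\Pi$ given by
\[
R_B:=\bigoplus_{i\in[d]}\big(\C^{m_i}/\C B_i\x_i\big)\otimes\cO(\hat t_i).
\]
Its total Chern class is $\gamma$. The vectors $\partial_i\cT$ define a section of $R_B$ with zero set $Z(\cT,B)$. A tuple is \emph{simple} if it is a simple zero of this section.

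\subsection{Singular vector tuples as critical points}\label{models}
We use two descriptions. The first is the usual one. Let
\[
M_B:=\{\x:\ q_1=\cdots=q_d=1\}.
\]
This smooth irreducible variety is a covering of $\{q_1\cdots q_d\ne0\}\subset\Pi$ with group $\{\pm1\}^d$. The critical points of $\cT|_{M_B}$ are the points over $Z(\cT,B)$, and the nondegenerate ones are those over simple tuples. The differentials of all tensors span the cotangent space of $M_B$ at each $\x$. To see this, use the products of $d$ linear forms of which one vanishes at $\x$ and the others do not.

The second description is on $U:=\prod_i(\C^{m_i}\setminus\{0\})$, and it includes the isotropic tuples in $Z^*(\cT,B)$. Put
\[
F_B:=\cT-\tfrac12\sum_{i\in[d]}q_i,\qquad
G:=\{a\in(\C^*)^d:\ a_i^2=a_1\cdots a_d\text{ for all }i\}.
\]
The group $G$ acts freely on $U$ by $a\x:=(a_1\x_1,\ldots,a_d\x_d)$. Let $K_B\subset U$ be the critical set of $F_B$, and let $V_\x:=\bigoplus_i\C\x_i$.

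\begin{lemma}\label{affine}
Let all $B_i$ be invertible.
\begin{enumerate}
\item $G$ is finite, $K_B$ maps onto $Z^*(\cT,B)$, and the fibers are the orbits of $G$.
\item At $\x\in K_B$, the Hessian matrix of $F_B$ maps $V_\x$ isomorphically onto $\bigoplus_i\C B_i\x_i$.
\item For generic $B$, the set $Z^*(\cT,B)$ is finite and consists of simple tuples.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $K_B$ is given by \eqref{defB} with all $\lambda_i=1$. Replacing $\x$ by $a\x$, for $a\in(\C^*)^d$, multiplies $\lambda_i$ by $a_1\cdots a_d/a_i^2$. The matrix of exponents is $J-2I$, where all entries of $J$ are $1$. Its determinant is $(-2)^{d-1}(d-2)\ne0$. This proves part 1.

The Hessian sends $(a_i\x_i)_i$ to $\big((\sum_{j\ne i}a_j-a_i)B_i\x_i\big)_i$. The same determinant proves part 2.

For $\x_i\ne0$ the vector $B_i\x_i$ takes all values as $B_i$ varies. So $(\x,B)\mapsto\nabla F_B(\x)$ is a submersion on $U\times\cB$. By generic smoothness, the critical points of $F_B$ are nondegenerate for generic $B$. Let $\x$ be one of them. Suppose that $\vv$ represents a tangent vector of $\Pi$ killed by the derivative of the section of $R_B$. Then the Hessian maps $\vv$ into $\bigoplus_i\C B_i\x_i$. By part 2 and nondegeneracy, $\vv\in V_\x$. So the tangent vector is zero and $[\x]$ is simple.
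\end{proof}

\subsection{The residual section}
Write $\Sigma=\Sigma(\cT)$, and let $H\supset\Sigma$ be the hypersurface $\cT=0$ in $\Pi$. By resolution of singularities there is a smooth projective variety $Y$ and a birational morphism $\pi:Y\to\Pi$ with the following properties. It is an isomorphism over $\Pi\setminus H$, the scheme $D:=\pi^{-1}(\Sigma)$ is a divisor, possibly zero, and $\pi^{-1}(H)$ has normal crossing support.

Let $e$ be a local equation of $D$. The vectors $\xi_i:=\partial_i\cT/e$, $i\in[d]$, are regular on $Y$ and do not vanish simultaneously. They define a section $\tau_B$ of $\pi^*R_B\otimes\cO(-D)$. It vanishes where $\xi_i\in\C B_i\x_i$ for all $i$.

\begin{lemma}\label{boundary}
For generic $B$ the section $\tau_B$ has no zero on $\pi^{-1}(H)$.
\end{lemma}
\begin{proof}
Work over a standard affine chart of $\Pi$, near a point of $\pi^{-1}(H)$. Since $\cT=\x_i\trans\partial_i\cT$, the function $e$ divides $\cT$. So in suitable local coordinates $y$ on $Y$ we may take $\cT=y^a$ and $e=y^b$, with multi-indices $b\le a$. The form
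\[
\theta:=\sum_{i\in[d]}\xi_i\trans d\x_i=\frac{d\cT}{e}=\sum_k a_k\,y^{a-b}\,\frac{dy_k}{y_k}
\]
is holomorphic. Hence $a_k>b_k$ whenever $a_k>0$. This has two consequences. The function $\xi_i\trans\x_i=\cT/e$ vanishes on $\pi^{-1}(H)$. Also, $\theta$ pulls back to zero on each hyperplane $y_k=0$ with $a_k>0$, and hence on each smooth subvariety of $\pi^{-1}(H)$.

For a nonempty $\alpha\subset[d]$, let $Y_\alpha\subset\pi^{-1}(H)$ be the set on which $\xi_i\ne0$ exactly for $i\in\alpha$. These sets cover $\pi^{-1}(H)$. Put $\Pi_\alpha:=\prod_{i\in\alpha}\P(\C^{m_i})$ and $n_\alpha:=\dim\Pi_\alpha$. As $\xi_i\trans\x_i=0$ on $Y_\alpha$, the covector $\sum_{i\in\alpha}\xi_i\trans d\x_i$ of $\Pi_\alpha$ is nonzero and determines the $\xi_i$. It defines a morphism $Y_\alpha\to\P(T^*\Pi_\alpha)$. The contact form pulls back to a multiple of $\theta$, which is zero. So the image is isotropic, and has dimension at most $n_\alpha-1$.

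For each point of the image, the conditions $B_i\x_i\in\C\xi_i$, $i\in\alpha$, define a linear subspace of codimension $n_\alpha$ in $\cB$. The union of these subspaces has dimension less than $\dim\cB$. It contains every invertible $B$ for which $\tau_B$ has a zero on $Y_\alpha$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{complex}]
\emph{1}. Let $B$ be generic. By Lemma \ref{boundary}, the only points of $Z(\cT,B)$ on $H$ are those of $\Sigma$. At a point of $Z(\cT,B)$ outside $H$ we have $\lambda_iq_i=\cT\ne0$, so all $\lambda_i$ and $q_i$ are nonzero. Thus the zeros of $\tau_B$ are the points of $Z^*(\cT,B)$, and they are simple by Lemma \ref{affine}. Their number is
\[
\int_Y c_n\big(\pi^*R_B\otimes\cO(-D)\big)
=\sum_{k=0}^n\int_Y\pi^*c_{n-k}(R_B)\,(-D)^k
=c(\m)-\int\gamma\cdot\pi_*\frac{D}{1+D}.
\]
By the birational invariance of Segre classes \cite[\S4.2]{Ful}, $\pi_*\frac D{1+D}=s(\Sigma,\Pi)$. So the number is $c(\cT)$.

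\emph{2}. Let $I\in\cB$ be the tuple of identity matrices. Apply Lemma \ref{persist} with
\begin{equation}\label{setup}
M=U,\qquad f=F_I,\qquad \cG=\Big\{\tfrac12\sum_i\x_i\trans B_i\x_i:\ B\in\cB\Big\}.
\end{equation}
Here $f-g=F_{I+B}$. By part 1 and Lemma \ref{affine} we may take $\nu=|G|\,c(\cT)$. An element $a\in G$ multiplies both $f$ and $g$ by $a_1\cdots a_d$, so it preserves $P_g$. Hence
\begin{equation}\label{orbits}
P_g\text{ consists of at most }c(\cT)\text{ orbits of }G\text{, for generic }g\in\cG.
\end{equation}

Let $W$ be a component of $K_I$, of dimension $k$, and let $\x\in W^\circ$. The space $T_\x W$ lies in the kernel of the Hessian, so $T_\x W\cap V_\x=0$ by Lemma \ref{affine}. Therefore there are linear forms $\ell_1,\ldots,\ell_k$ which restrict to a basis of $T^*_\x W$, each depending on one factor only and vanishing at $\x$. Then $\ell_1^2+\cdots+\ell_k^2$ lies in $\cG$ and has a nondegenerate critical point on $W^\circ$ at $\x$.

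By Lemma \ref{persist}, for generic $g$ the set $P_g$ meets every $W^\circ$. The sets $W^\circ$ are disjoint and are permuted by $G$. So by \eqref{orbits} the components of $K_I$ fall into at most $c(\cT)$ orbits. Their images in $\Pi$ are at most $c(\cT)$ irreducible sets whose union is $Z^*(\cT)$.

\emph{3}. Let $W$ be a component of $\Sigma$. We claim that for generic $B$ there is a tensor $\cT'$ such that $(\cT')^2/(q_1\cdots q_d)$, restricted to $W^\circ$, has a nondegenerate critical point with finite nonzero value.

Choose $[\x]\in W^\circ$. For each $i$ choose a basis $\ell_{i0},\ldots,\ell_{i,m_i-1}$ of linear forms, of which all but the first vanish at $\x_i$. Take $\cT'=\prod_i\ell_{i0}$ and $q_i=\ell_{i0}^2+\sum_{j\ge1}b_{ij}\ell_{ij}^2$. In the local coordinates $z_{ij}=\ell_{ij}/\ell_{i0}$ the function is
\[
1-\sum_{i,j} b_{ij}z_{ij}^2+O(\|z\|^4).
\]
Its quadratic part is nondegenerate on $T_{[\x]}W$ for a suitable choice of $b_{ij}\in\{0,1\}$, and so for generic $b_{ij}$. The set of $B$ with the claimed property is therefore constructible with nonempty Euclidean interior. This proves the claim.

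Fix a generic $B$. Apply Lemma \ref{persist} with $M=M_B$, $f=\cT$ and $\cG=\C^\m$. By \cite[Theorem 1]{FO} we may take $\nu=2^dc(\m)$. The set $P_g$ is stable under $\{\pm1\}^d$, so for generic $g$ its image in $\Pi$ has at most $c(\m)$ points. By part 1, the claim and Lemma \ref{persist}, this image contains the $c(\cT)$ points of $Z^*(\cT,B)$ and meets $W^\circ$ for each component $W$ of $\Sigma$. This gives the bound. Finally, if $\Sigma=\emptyset$ then $c(\cT)=c(\m)$ by \eqref{cT}.
\end{proof}

\section{Real singular vector tuples}
The real points of a vector space $\cG$ defined over $\R$ are Zariski dense. So in both applications below the generic $g$ of Lemma \ref{persist} can be chosen real.

\begin{proof}[\bf Proof of Theorem \ref{real}]
\emph{1}. Take $M=M_I$, $f=\cT$, $\cG=\C^\m$, and a generic real $g\in\cG$. As in the last proof, the image of $P_g$ in $\Pi$ has at most $c(\m)$ points. The set $K(\R)$ is compact, has finitely many connected components, and maps onto the set of real singular vector tuples. The function $g$ attains a minimum on each component of $K(\R)$. By Lemma \ref{min} each of them meets $P_g$. Hence each connected component of the set of real tuples meets the image of $P_g$.

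\emph{2}. Use the setting \eqref{setup} with a generic real $g$. Represent a real tuple with nonzero singular value by real unit vectors. Then all $\lambda_i$ equal $\lambda=\cT(\x)$. Changing the sign of $\x_1$ if necessary, we have $\lambda>0$, and then $\lambda^{-1/(d-2)}\x\in K_I$. So $K_I(\R)$ maps onto the set of real points of $Z^*(\cT)$.

On $K_I$ we have $\x_i\trans\x_i=\cT(\x)$ and $F_I=(1-d/2)\cT$. The polynomial $F_I$ has finitely many critical values. Hence on $K_I(\R)$ the norms $\|\x_i\|$ take finitely many positive values, and $K_I(\R)$ is compact. By Lemma \ref{min}, the points of minimum and of maximum of $g$ on each of its connected components belong to $P_g$.

Consider a component which is not a point. As $P_g$ is finite, $g$ is not constant on it. Two real points in one orbit of $G$ differ by an element of $\{\pm1\}^d$, and so have the same value of $g$. Thus the minimum and the maximum give different points of $\Pi$. Each of the $b$ components in the statement contains the image of such a component of $K_I(\R)$. So the image of $P_g$ has at least $a+2b$ points, and \eqref{orbits} ends the proof.
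\end{proof}

\section{Generic tensors of given rank}
We first compute the Segre class in rank one. This is the known class of the singular scheme of a divisor with normal crossings, see \cite{Al}. We include a short proof.

\begin{lemma}\label{one}
If $\cT_0=\ell_1(\x_1)\cdots\ell_d(\x_d)\ne0$, then $s(\Sigma(\cT_0),\Pi)=\sigma$.
\end{lemma}
\begin{proof}
The scheme $\Sigma(\cT_0)$ is the zero scheme of the section $(\prod_{j\ne i}\ell_j)_i$ of $E:=\bigoplus_i\cO(\hat t_i)$. Let $p:\P(E)\to\Pi$ be the bundle of lines, with fiber coordinates $u_i$ and with $\eta:=c_1(\cO_{\P(E)}(1))$. The blow-up of $\Sigma(\cT_0)$ is the closure of the graph of the section in $\P(E)$. Its exceptional divisor has class $-\eta$.

The blow-up satisfies the $d-1$ equations $u_1\ell_1=\cdots=u_d\ell_d$, and these define it over the set $\cT_0\neq0$. Where exactly $k\ge1$ of the $\ell_i$ vanish, their solutions form a $\P^{k-1}$-bundle of total dimension $n-1$. So the equations define no further component, and the blow-up has class $(\eta+h)^{d-1}$. Thus
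\[
1-s(\Sigma(\cT_0),\Pi)=p_*\frac{(\eta+h)^{d-1}}{1-\eta}=p_*\frac{(1+h)^{d-1}}{1-\eta}=\frac{(1+h)^{d-1}}{\prod_i(1+\hat t_i)}.
\]
The middle equality holds because the two fractions differ by a polynomial of degree at most $d-2$ in $\eta$, which $p_*$ kills.
\end{proof}

\begin{lemma}\label{sum}
Let $\cT=\sum_{a\in[r]}\cT_a$, where $\cT_a=\prod_i\ell_{ai}(\x_i)$ and the linear forms $\ell_{ai}$ are generic. Then $\Sigma(\cT)=\bigcap_a\Sigma(\cT_a)$ as schemes, and $s(\Sigma(\cT),\Pi)=\sigma^r$.
\end{lemma}
\begin{proof}
The summands can be scaled independently. So by Bertini's theorem both schemes lie in the set $\cT_1=\cdots=\cT_r=0$. Work in the local ring of a point $[\x]$ of this set, with maximal ideal $\mathfrak n$. Put $\mu_{ai}:=\prod_{j\ne i}\ell_{aj}$. The ideal of the intersection is $J':=(\mu_{ai})$. The ideal $J\subset J'$ of $\Sigma(\cT)$ is generated by the coordinates of the vectors
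\[
\partial_i\cT=\sum_a\mu_{ai}\nabla\ell_{ai},\qquad i\in[d].
\]
Suppose $\ell_{ai}(\x_i)\ne0$. There is a $j$ with $\ell_{aj}(\x_j)=0$, and then $\mu_{ai}=\mu_{aj}\ell_{aj}/\ell_{ai}\in\mathfrak nJ'$. For fixed $i$, the forms $\ell_{ai}$ which do vanish at $\x_i$ are linearly independent, by general position. Hence their coefficients $\mu_{ai}$ lie in $J+\mathfrak nJ'$. Nakayama's lemma gives $J=J'$.

Thus $\Sigma(\cT)$ is the inverse image of $\Sigma(\cT_0)^r\subset\Pi^r$ under a generic translate $\iota:\Pi\to\Pi^r$ of the diagonal. The Segre class of a product is the product of the Segre classes \cite[Example 4.2.5]{Ful}. Let $X$ be the blow-up of $\Pi^r$ along $\Sigma(\cT_0)^r$, with exceptional divisor $D$. By Kleiman's theorem \cite{Kl}, $X':=X\times_{\Pi^r}\Pi$ has pure dimension $n$ and meets $D$ in dimension at most $n-1$. So $X'$ is irreducible and birational to $\Pi$, and $\iota^![X]=[X']$. Intersecting with $D/(1+D)$ and pushing forward, we get
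\[
s(\Sigma(\cT),\Pi)=\iota^*s(\Sigma(\cT_0)^r,\Pi^r).
\]
By Lemma \ref{one} this is $\sigma^r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{rank}]
Lemma \ref{sum} gives $c(\cT)=c_r(\m)$ for generic $(\ell_{ai})$. Consider the set of $(\ell_{ai})$ for which $\cT$ itself has $c_r(\m)$ tuples with nonzero singular value, all simple, and $Z(\cT)=Z^*(\cT)\cup\Sigma(\cT)$. This set is constructible. By part 1 of Theorem \ref{complex} it is dense in the $\prod_i\mathrm{GL}(m_i,\C)$-orbit of each generic point. Hence it contains a nonempty Zariski open set.

By part 3 of Theorem \ref{complex}, it remains to decide when $\Sigma(\cT)$ is empty. By Lemma \ref{sum}, a point lies in $\Sigma(\cT)$ exactly when, for each $a$, two of the forms $\ell_{a1},\ldots,\ell_{ad}$ vanish there. Such a point exists if and only if one can choose $r$ pairs of distinct indices in $[d]$, using each $i$ at most $m_i-1$ times. This is possible if and only if
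\[
\sum_{i\in[d]}\min(m_i-1,r)\ge2r .
\]
Necessity is clear. For sufficiency, list the indices in order, repeating $i$ exactly $\min(m_i-1,r)$ times, and pair the entries in positions $a$ and $a+r$ for $a\in[r]$. The left-hand side is the minimum of $|\alpha|r+\sum_{i\notin\alpha}(m_i-1)$ over $\alpha\subset[d]$. Only sets with $|\alpha|\le1$ can give a value below $2r$. So the inequality fails exactly when \eqref{threshold} holds.
\end{proof}

Table \ref{tab} lists some values of \eqref{cr}. The entries with $r=m$ agree with the count of \cite{RS} for orthogonally decomposable tensors.

\begin{table}[h]
\centering
$\begin{array}{c|rrrrrrr}
m\ \backslash\ r&1&2&3&4&5&6&7\\ \hline
2&1&6&6&6&6&6&6\\
3&1&6&31&37&37&37&37\\
4&1&6&31&156&240&240&240\\
5&1&6&31&156&781&1531&1621
\end{array}$
\caption{Values of $c_r(m,m,m)$}\label{tab}
\end{table}

\section{Partially symmetric tensors}
Split $[d]$ into $p$ groups of sizes $\bomega=(\omega_1,\ldots,\omega_p)$, and assume that $m_i=m_k'$ for all $i$ in the $k$-th group. Let $\So\subset\C^\m$ be the space of tensors that are symmetric within each group. A tuple is \emph{$\bomega$-symmetric} if $[\x_i]$ is constant in each group. By \cite[Theorem 12]{FO}, a generic $\cT\in\So$ has an explicit finite number $c(\m',\bomega)$ of $\bomega$-symmetric singular vector tuples. The real bound extends to this setting.

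\begin{prop}
For every real $\cT\in\So$, the real $\bomega$-symmetric singular vector tuples form at most $c(\m',\bomega)$ connected components.
\end{prop}
\begin{proof}
Regard $\cT$ as a polynomial on the product $M$ of the $p$ complex unit spheres. Its critical points are the points over the nonisotropic $\bomega$-symmetric tuples. If $\cT$ is constant on $M$ there is one component. Also $c(\m',\bomega)\geq1$, since every real tensor attains a maximum on $M(\R)$. Otherwise repeat the proof of part 1 of Theorem \ref{real} with $\cG=\So$ and $\nu=2^pc(\m',\bomega)$. The differentials of $\cG$ span, again by products of linear forms.
\end{proof}

For symmetric tensors the bound is $((d-1)^m-1)/(d-2)$, and it is attained by \cite{Ko}. We now count all the tuples of a generic $\cT\in\So$, whether symmetric or not.

\begin{theo}\label{sym}
A generic $\cT\in\So$ has exactly $c(\m)$ singular vector tuples. They are simple, nonisotropic, and have nonzero singular value.
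\end{theo}
\begin{proof}
Regard each $\x_i$ as a linear element of the polynomial ring $\mathrm{Sym}(\bigoplus_k\C^{m_k'})$, lying in the summand of its group. Then $\So$ is dual to the part of multidegree $\bomega$, and $\cT(\x)=\langle\cT,\x_1\cdots\x_d\rangle$. The product is never zero, so $\So$ has no base points on $\Pi$.

By Bertini's theorem, for generic $\cT$ the hypersurface $\cT=0$ is transversal to each of the smooth varieties $Q_\alpha:=\{\x_i\trans\x_i=0,\ i\in\alpha\}$, $\alpha\subset[d]$. Suppose that a singular vector tuple has $\cT(\x)=0$, and let $\alpha=\{i:\lambda_i\ne0\}$. Then $[\x]\in Q_\alpha$, and $d\cT=\sum_{i\in\alpha}\lambda_i\x_i\trans d\x_i$ vanishes on the tangent space of $Q_\alpha$. This contradicts transversality. So all tuples are nonisotropic and have nonzero singular value. It remains to prove that they are simple, for then their number is the top Chern number $c(\m)$.

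Stratify the nonisotropic points of $\Pi$ according to the partition of $[d]$ into blocks, where $i$ and $j$ are in one block if they are in the same group and $[\x_i]=[\x_j]$. Each stratum is smooth and irreducible. Fix a stratum $X$. Represent a point of $X$ by vectors $\x_i=\z_\beta$ for $i$ in the block $\beta$, with $\z_\beta\trans\z_\beta=1$. Put $P:=\x_1\cdots\x_d$, and let $\z_\beta^\perp$ be the orthogonal complement of $\z_\beta$ in its own summand. The sum of the spaces
\begin{equation}\label{direct}
\C P,\qquad \frac P{\z_\beta}\,\z_\beta^\perp\ \ (\text{all }\beta),\qquad
\frac P{\z_\beta^2}\,\mathrm{Sym}^2(\z_\beta^\perp)\ \ (|\beta|\ge2)
\end{equation}
is direct. To see this, divide a linear relation by $P$ and compare the orders of the poles along the distinct hyperplanes $\z_\beta=0$.

The point is a singular vector tuple exactly when $\cT$ annihilates the spaces of the second kind in \eqref{direct}. These are $\dim X$ independent conditions. Hence the pairs $([\x],\cT)$ with $[\x]\in X\cap Z(\cT)$ form a vector bundle $\mathcal I$ over $X$, irreducible of dimension $\dim\So$.

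At such a pair, the Hessian of $\cT|_{M_I}$ is the quadratic form
\[
\sum_{i\ne j}\Big\langle\cT,\frac{P\,\vv_i\vv_j}{\x_i\x_j}\Big\rangle-\lambda\sum_i\vv_i\trans\vv_i,
\qquad \vv_i\in\x_i^\perp,\quad\lambda=\langle\cT,P\rangle .
\]
It is invariant under the permutations within blocks. So the tangent space is an orthogonal sum, for this form, of the following subspaces: the space where $\vv_i$ is constant on each block and, for each $\beta$, the space of the $(\vv_i)_{i\in\beta}$ with sum zero.

The first subspace is the tangent space of $X$. By \eqref{direct} the differentials of the members of $\So$ span its dual. Generic smoothness shows that for generic $\cT$ the Hessian is nondegenerate on it.

On the subspace belonging to a block $\beta$ with $|\beta|\ge2$, the Hessian equals $-\sum_{i\in\beta}h_\beta(\vv_i,\vv_i)$, where
\[
h_\beta(\vv,\w):=\langle\cT,P\vv\w/\z_\beta^2\rangle+\lambda\,\vv\trans\w .
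\]
This is nondegenerate if $h_\beta$ is. By \eqref{direct}, $h_\beta$ runs through all symmetric forms on $\z_\beta^\perp$ as $\cT$ runs through a fiber of $\mathcal I$. So $h_\beta$ is degenerate only on a proper closed subset of $\mathcal I$, which cannot dominate $\So$. There are finitely many strata, and the theorem follows.
\end{proof}

Two questions remain open. First, Theorem \ref{complex} bounds by $c(\m)$ the number of irreducible components of $Z(\cT)$ that meet $Z^*(\cT)$ or lie in $\Sigma(\cT)$. A special tensor can have further components, on which some but not all of the $\lambda_i$ vanish identically. They contain no nonisotropic tuple, and so no real one. Does the bound $c(\m)$ still hold when they are included? Second, can the number of connected components in part 1 of Theorem \ref{real} be replaced by the sum of the Betti numbers modulo two?

\end{document}
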